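\documentclass[aps,prx,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Ergodicity of the dissipative Tavis-Cummings array at any finite atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field simulations of the pumped Tavis-Cummings Hubbard model show a chaotic quasi-steady state in which the populations forget the initial condition while the phase variables appear to remember it. We examine this quasi-ergodicity analytically. In the mean-field limit even the populations can fail to be ergodic: in an open part of the regime where all homogeneous states are unstable, a ring of $N_0$ cavities has of order $N_0$ stable states with different atomic excitation. For the full master equation, with any finite number of atoms per cavity and nonzero loss, pump and decay rates, we prove the opposite. Every finite array relaxes to a unique steady state, so all observables are ergodic, and the global phase is forgotten in a time at most proportional to $N_0$. For chains we obtain bounds that are independent of the length and hold at all couplings. Phase correlations decay at least as a power law in space and time, the superfluid order parameter vanishes in the thermodynamic limit, and the rate of change of every local observable tends to zero. These bounds give a Mermin-Wagner theorem and exclude persistent oscillations in a quantum lattice without detailed balance.
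\end{abstract}

\maketitle

\section{Introduction}

Arrays of cavities containing atoms make it possible to study many-body physics with light far from equilibrium \cite{CC,Fazio}. Their long-time state is fixed by a balance of pumping and loss, and in general it is not a Gibbs state. Whether it is stationary, and whether it depends on the preparation, must be decided from the dynamics.

Mondal, Sengupta and Sinha \cite{MSS} studied these questions for the Tavis-Cummings Hubbard (TCH) model, in which each cavity holds $N$ two-level atoms \cite{TC}. They integrated the mean-field ($N\to\infty$) equations in a regime with no stable homogeneous state and found a chaotic quasi-steady state with two classes of variables. The site-averaged photon number and atomic excitation reached the same values for all sampled initial conditions. Phase variables, such as the superfluid order parameter $\mathcal M_s$, did not. This was interpreted as weak ergodicity breaking at finite size, and an extrapolation suggested that it disappears in the thermodynamic limit. Later simulations of two cavities with four atoms each found a unique quantum steady state \cite{MKS}. Related work has treated chaos and scarring in other systems with few collective modes \cite{Ray,Villa,MPSS}. The evidence on ergodicity in the TCH model is thus numerical, and for the quantum model it is limited to very small systems.

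General theorems leave much of the problem open. Algebraic criteria for the existence and uniqueness of steady states \cite{Frigerio,FR} give no control of the dependence on system size. The Mermin-Wagner theorem and its quantitative forms \cite{MW,MS,KT} concern Gibbs states. The no-go theorems for persistent oscillations in Refs.~\cite{WO,OT} assume equilibrium or detailed balance. For classical one-dimensional particle systems with finitely many local states, Mountford \cite{Mountford} and Ram\'irez and Varadhan \cite{RV} showed without detailed balance that every long-time limit is stationary. We know of no counterpart for a pumped quantum lattice.

Here we ask which parts of the quasi-ergodic behavior are exact properties of the array. We answer this for finite arrays, and we derive bounds for chains that survive the thermodynamic limit.

The paper is organized as follows. Section~\ref{model} defines the model. Section~\ref{mf} treats the mean-field steady states, and Sec.~\ref{quench} the quench dynamics of the quantum array. We conclude in Sec.~\ref{disc}. Three technical steps are given in the appendices.

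\subsection{Synopsis of main results}

\begin{itemize}
\item For $N\to\infty$, the unstable regime of Ref.~\cite{MSS} contains an open set of parameters with extensively many stable, current-carrying states. The atomic excitation then depends on the initial condition, however long the ring is (Result 1).

\item For finite $N$, every finite array in any dimension has a unique steady state, which attracts all initial states. Both classes of variables are ergodic. The global phase is lost in a time at most proportional to the number of sites $N_0$ (Result 2).

\item In a chain, phase correlations decay at least as a power law with an explicit exponent $\eta>0$. In particular $\av{\mathcal M_s}\lesssim\min(t,N_0)^{-\eta}$. The order parameter therefore vanishes whichever of the limits $t\to\infty$ and $N_0\to\infty$ is taken first (Result 3).

\item In a chain, every local observable obeys $|d\av{O}/dt|\lesssim(\ln t)^{-1/2}$, uniformly in $N_0$. The site distributions of photons and atomic excitations thus become quasi-steady at all couplings (Result 4).
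\end{itemize}

\section{The model}
\label{model}

We consider $N_0$ cavities on a lattice in which each site has at most $z_0$ neighbors. Cavity $j$ has a photon mode $a_j$, with $n_j=a_j^\dagger a_j$, and a collective spin of magnitude $S=N/2$. The Hamiltonian is
\begin{align}
H={}&\sum_j\left[\omega n_j+\omega_0S_j^z+g(S_j^+a_j+a_j^\dagger S_j^-)\right]\nonumber\\
&-J\sum_{\langle jl\rangle}(a_j^\dagger a_l+a_l^\dagger a_j),\qquad g=\frac{\lambda}{\sqrt{2S}}\ge0 .
\end{align}
As in Ref.~\cite{MSS}, we set $\hbar=Jz_0=1$ and attach three jump operators to each site,
\begin{equation}
L_\mu\in\left\{\sqrt\kappa\,a_j,\ \sqrt{\gamma_\downarrow/S}\,S_j^-,\ \sqrt{\gamma_\uparrow/S}\,S_j^+\right\}.
\end{equation}
We assume $\kappa,\gamma_\downarrow,\gamma_\uparrow>0$ and write $f_c=\gamma_\uparrow-\gamma_\downarrow$. Observables evolve as $O_t=e^{t\cG}O$, where
\begin{equation}
\cG O=K^\dagger O+OK+\sum_\mu L_\mu^\dagger OL_\mu
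\label{gen}
\end{equation}
and $K=-iH-\frac12\sum_\mu L_\mu^\dagger L_\mu$. This evolution does not increase the operator norm. We write $\av{O}_t=\Tr[\rho(t)O]$. Appendix~\ref{appA} justifies our manipulations of unbounded operators.

The excitation numbers are $\cN_j=n_j+S_j^z+S$ and $\cN=\sum_j\cN_j$. An operator has \emph{charge} $Q$ if $[\cN,O]=QO$, and the evolution preserves the charge. A \emph{local observable} is a Hermitian polynomial in the spin operators and the Fock operators $|n\rangle\langle n'|$ of a fixed interval $X$ of a chain. The letter $C$ denotes constants that may depend on the parameters, on $S$, on $|X|$ and on the local observable. They never depend on $N_0$, the time or the initial state.

Our quantum results rest on one structural fact. Since $2S^z=S^+S^--S^-S^+$, the Hamiltonian is a quadratic form in the jump operators,
\begin{equation}
H=\sum_{\mu\nu}h_{\mu\nu}L_\mu^\dagger L_\nu ,
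\label{span}
\end{equation}
where the Hermitian matrix $h$ connects only equal or neighboring sites. The same holds for $\cN_j-S$ and for the photon current $I_{jl}=i(a_j^\dagger a_l-a_l^\dagger a_j)$. In quantum metrology this ``Lindblad span'' condition limits the precision of frequency estimation \cite{DD,Zhou}. Here it will limit how well the array remembers a phase or the elapsed time.

We also need a bound on the photon density. Equation~\eqref{gen} gives
\begin{equation}
\cG\cN_j=-\kappa n_j+\frac{\gamma_\uparrow}{S}S_j^-S_j^+-\frac{\gamma_\downarrow}{S}S_j^+S_j^-+J\sum_{l\sim j}I_{jl},
\label{balance}
\end{equation}
where $l\sim j$ denotes the neighbors of $j$. On a chain, fix a site $i$ and let $W=\sum_j\xi_j\cN_j$ with $\xi_j=(1+\kappa/2)^{-{\rm dist}(i,j)}$. Neighboring weights satisfy $|\xi_j-\xi_l|\le\frac\kappa2\min(\xi_j,\xi_l)$. Using $\pm I_{jl}\le n_j+n_l$ and $\|S^\pm\|\le2S$, we obtain
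\begin{equation}
\cG W\le-\frac\kappa2W+(\kappa+4\gamma_\uparrow)S\sum_j\xi_j .
\end{equation}
Since $\sum_j\xi_j\le1+4/\kappa$, it follows that
\begin{equation}
\av{\cN_i}_t\le C\ \ \text{for}\ \ t\ge t_0\equiv\frac2\kappa\ln\Big(1+\max_j\av{\cN_j}_0\Big).
\label{density}
\end{equation}
The initial state enters our bounds for chains only through $t_0$, which we take to be finite.

\section{Mean-field steady states and their stability}
\label{mf}

We first consider $S\to\infty$ on a ring, in the frame rotating at $\omega_0$. Let $s_j=\av{S_j^-}/S$, $m_j=\av{S_j^z}/S$, $E_j=i\lambda\sqrt{2/S}\,\av{a_j}$ and $\bar\kappa=\kappa/2$. The equations of motion of Ref.~\cite{MSS} become
\begin{align}
\dot E_j&=-[\bar\kappa+i(\omega-\omega_0)]E_j+\tfrac i2(E_{j+1}+E_{j-1})+\lambda^2s_j,\nonumber\\
\dot s_j&=m_j(E_j-f_cs_j),\nonumber\\
\dot m_j&=-{\rm Re}[s_j^*(E_j-f_cs_j)],
\label{eom}
\end{align}
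with $|s_j|^2+m_j^2=1$. They have the travelling-wave solutions
\begin{equation}
s_j=\sqrt{1-m^2}\,e^{i(kj-\Omega mt)},\qquad E_j=(f_c-i\Omega)s_j ,
\label{wave}
\end{equation}
where $k\in2\pi\mathbb Z/N_0$, $\Omega=(f_c\lambda^2/\bar\kappa-f_c^2)^{1/2}$ and
\begin{equation}
m=m(k)=\frac{\omega-\omega_0-\cos k}{\Omega}-\frac{\bar\kappa}{f_c},
\end{equation}
provided $|m|<1$. The photon number per site is $S(f_c/\kappa)(1-m^2)$. The case $k=0$ is the homogeneous superradiant state.

We keep the values $\omega=2$, $\omega_0=0.5$, $f_c=0.1$ of Ref.~\cite{MSS} and consider the point
\begin{equation}
\kappa=0.1,\qquad\lambda^2=2.005,
\label{point}
\end{equation}
at which $\Omega=2$ and $m(k)=\frac14-\frac12\cos k$.

\medskip\noindent\textbf{Result 1.} \emph{There are a neighborhood of the point~\eqref{point} and a number $k_1>0$ such that the following holds for all large $N_0$. The homogeneous normal and superradiant states are unstable, while every wave~\eqref{wave} with $|k-\pi/3|<k_1$ is asymptotically stable up to a global phase.}

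\subsection{Excitation spectrum}

To prove this, we perturb the wave by $\delta m_j=-(1-m^2)p_j$, $\delta s_j=(mp_j+i\varphi_j)s_j$ and $\delta E_j=(\zeta_j'+i\zeta_j'')s_j$. For Fourier components $e^{iqj+\sigma t}$ of these four real fields, Eq.~\eqref{eom} gives
\begin{align}
(\sigma+f_cm)p+\Omega\varphi&=\zeta',&u\zeta'-w\zeta''&=\lambda^2mp,\nonumber\\
(\sigma+f_cm)\varphi-\Omega p&=m\zeta'',&u\zeta''+w\zeta'&=\lambda^2\varphi .
\end{align}
Here $u=\sigma+\bar\kappa+iv$, $v=\sin k\sin q$ and $w=\bar\kappa\Omega/f_c+\cos k\,(1-\cos q)$. The exponents $\sigma$ are the roots of the quartic
\begin{align}
F(\sigma)={}&(u^2+w^2)[(\sigma+f_cm)^2+\Omega^2]+\lambda^4m^2\nonumber\\
&-2\lambda^2mu(\sigma+f_cm)-\lambda^2\Omega w(1+m^2).
\end{align}

Consider first the homogeneous states at the point~\eqref{point}. For $k=0$ and $q=\pi$ we have $m=-1/4$, $w=3$ and $v=0$. Then $F$ is real and monic, and its linear coefficient is
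\begin{align}
&2\bar\kappa(f_c^2m^2+\Omega^2)+2f_cm(\bar\kappa^2+w^2)\nonumber\\
&\qquad-2\lambda^2m(\bar\kappa+f_cm)=-1/40 .
\end{align}
A negative coefficient implies a root with ${\rm Re}\,\sigma>0$, so the superradiant state is unstable. For the normal states $m_j=\pm1$, uniform perturbations obey $(\sigma+\bar\kappa+i/2)(\sigma\pm f_c)=\pm\lambda^2$. The upper sign gives a root with ${\rm Re}\,\sigma>1$. For the lower sign the real parts of the roots add up to $f_c-\bar\kappa>0$. All three instabilities persist for nearby parameters and nearby $q$.

Now take $k=\pi/3$, where $m=0$. With $y=(1-\cos q)/2$ we have $w=1+y$ and $v^2=3y(1-y)$. The quartic is the member $\theta=1$ of the family
\begin{equation}
F_\theta(\sigma)=(u^2+w^2)(\sigma^2+4)-4\theta(1+\bar\kappa^2)w .
\end{equation}
At $\theta=0$ two roots have real part $-\bar\kappa$, and the others are $\sigma=i\nu$ with $\nu=\pm2$. For the latter, ${\rm Re}\,d\sigma/d\theta$ has the sign of $-\nu(\nu+v)$, which is negative because $|v|<2$. All roots therefore lie in the left half plane for small $\theta>0$.

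A root can leave this half plane only at some $\sigma=i\nu$. The imaginary part of $F_\theta(i\nu)=0$ then forces $\nu=-v$. However, for $\theta\le1$,
\begin{align}
F_\theta(-iv)&\ge F_1(-iv)\nonumber\\
&=4y(w-\bar\kappa^2)-3y(1-y)(\bar\kappa^2+w^2)\nonumber\\
&\ge y(w-7\bar\kappa^2)\ge0.98\,y ,
\label{landau}
\end{align}
where we used $(1-y)w\le1$. The first inequality is strict for $\theta<1$. Hence at $\theta=1$ all roots have negative real part, except for the Goldstone root $\sigma_G=0$ at $q=0$. This root is simple, since $F_1'(0)=8\bar\kappa$ there. For small $q$,
\begin{equation}
\sigma_G(q)=-iv-\frac{F_1(-iv)}{8\bar\kappa}\,[1+O(q)],
\end{equation}
so by Eq.~\eqref{landau} the ratio ${\rm Re}\,\sigma_G/q^2$ has a negative limit.

Finally we vary $k$ and the parameters slightly. The simple root $\sigma_G$ is analytic in all variables. It satisfies $\sigma_G(0)=0$ by the $U(1)$ symmetry and $\sigma_G(-q)=\sigma_G(q)^*$. Thus ${\rm Re}\,\sigma_G/q^2$ is jointly continuous and stays negative near $q=0$. All remaining roots stay in the left half plane by continuity and compactness in $q$. On a finite ring the only marginal direction is then the global phase, so in the co-rotating frame the wave is an attracting circle of fixed points. This proves Result 1.

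The stable waves resemble an Eckhaus band \cite{CH}, except that the band excludes $k=0$. Their number is proportional to $N_0$, each has an open basin of attraction, and their values of $m$ span an interval that does not shrink with $N_0$. The basins may be small, so the result is compatible with the simulations of Ref.~\cite{MSS}, which left open the possibility of other attractors. It shows that independence of the initial condition is not an exact property of Eq.~\eqref{eom} throughout the unstable regime.

\section{Quench dynamics of the quantum array}
\label{quench}

We now keep $S$ finite and allow arbitrary couplings. No factorization of correlations is made.

\subsection{Probing phase memory with complex rotations}

McBryan and Spencer \cite{MS} and Koma and Tasaki \cite{KT} bounded equilibrium correlations by rotating each site through an imaginary angle. We let the angle depend on time as well, and we add a weight that controls large photon numbers. For bounded $O$ define
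\begin{equation}
Z(t)=e^{-\cB-\cX}\,O_t\,e^{-\cB+\cX},
\end{equation}
where $\cX=\sum_j\chi_j(t)\cN_j$ and $\cB=\sum_j\beta_j(t)\cN_j$. The real functions $\chi_j$ and $\beta_j$ are continuous and piecewise smooth. Suppose there are functions $0\le\delta_j(t)\le1$ such that, for all $j$ and $l\sim j$,
\begin{gather}
|\dot\chi_j|,\ |\chi_j-\chi_l|\le\delta_j,\qquad\beta_j=40\,\delta_j^2/\kappa^2\le1/4,\nonumber\\
|\dot\beta_j|,\ |\beta_j-\beta_l|\le\kappa\beta_j/12 .
\label{cond}
\end{gather}
We prove in Appendix~\ref{appB} that
\begin{equation}
\|Z(T)\|\le\|Z(0)\|\exp\Big[\tau\int_0^T\!dt\sum_j\delta_j^2(t)\Big],
\label{rot}
\end{equation}
where
\begin{equation}
\tau=1+\frac{40S(12\gamma_\uparrow+\kappa)}{\kappa^2}+\frac{6S^3}{\min(\gamma_\uparrow,\gamma_\downarrow)} .
\end{equation}
The exponent in Eq.~\eqref{rot} is quadratic in the gradients of the angle. For a charged operator, on the other hand, $\ln\|Z(0)\|$ decreases linearly with the angle. A sufficiently slow rotation therefore proves decay.

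\subsection{Unique steady state of a finite array}

\noindent\textbf{Result 2.} \emph{On any finite lattice there is a unique steady state $\rho_{\rm ss}$, and every initial state converges to it in trace norm. Let $\beta_0=20/(\kappa\tau N_0)^2$. A bounded operator of charge $Q\ne0$ obeys}
\begin{equation}
|\av{O}_t|\le\|O\|\,\av{e^{\beta_0\cN}}_0\,e^{-|Q|t/(4\tau N_0)} .
\label{phase}
\end{equation}
\emph{There are also constants $c_0,\Gamma_0>0$, which may depend on the lattice, such that}
\begin{equation}
\|\rho(t)-\rho_{\rm ss}\|_1\le c_0\,\av{e^{\beta_0\cN}}_0\,e^{-\Gamma_0t}.
\label{mix}
\end{equation}

For Eq.~\eqref{phase} we may take $Q\ge1$, passing to $O^\dagger$ if necessary. Choose $\delta_j=\delta=1/(2\tau N_0)$ and $\chi_j=\delta\,(T-t)$. Then $2\beta_j=\beta_0$, and Eq.~\eqref{cond} holds because $\kappa\tau\ge20$. We have $\|Z(0)\|\le e^{-Q\delta T}\|O\|$, so Eq.~\eqref{rot} gives $\|Z(T)\|\le e^{-(Q-1/2)\delta T}\|O\|$. Equation~\eqref{phase} follows from $O_T=e^{\cB}Z(T)e^{\cB}$.

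By duality, the charge-$Q$ part of $\rho(t)$ obeys the same bound in trace norm. Summing over $Q\ne0$ shows that all coherence between sectors of $\cN$ decays exponentially. It remains to treat states that commute with $\cN$, for which we adapt the proof of Harris' theorem in Ref.~\cite{HM}.

Let $\Phi$ be the evolution of states over unit time. Summing Eq.~\eqref{balance} over sites gives
\begin{equation}
\av{\cN}_1\le e^{-\kappa}\av{\cN}_0+c,\qquad c=(2+4\gamma_\uparrow/\kappa)SN_0 .
\label{drift}
\end{equation}
Set $M_*=4c/(1-e^{-\kappa})$, and let $|0\rangle$ be the only state with $\cN=0$. Take a pure density matrix $\pi$ in a sector $\cN=M\le M_*$. In the quantum-jump expansion of $\Phi\pi$, the term with $M$ lowering jumps and no pump jump is a multiple of $|0\rangle\langle0|$. The multiple is positive, because $e^{tK}$ is invertible in each sector and only $|0\rangle$ is annihilated by all $a_j$ and $S_j^-$. The sectors are finite dimensional, so by compactness there is an $\varepsilon>0$ with
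\begin{equation}
\Phi\pi\ge\varepsilon|0\rangle\langle0|
\label{minor}
\end{equation}
for all such $\pi$.

For Hermitian $Y$ commuting with $\cN$, define the norm $\|Y\|_b=\Tr[(1+b\cN)|Y|]$ with $b=\varepsilon/(2c)$. If $\pi,\pi'$ are pure states in sectors $M,M'$ and $\bar M=M+M'$, Eqs.~\eqref{drift} and \eqref{minor} give
\begin{equation}
\|\Phi(\pi-\pi')\|_b\le
\begin{cases}
2-\varepsilon+e^{-\kappa}b\bar M,&\bar M\le M_*,\\
2+\frac{1+e^{-\kappa}}2b\bar M,&\bar M>M_* .
\end{cases}
\end{equation}
In both cases the right side is at most $\vartheta(2+b\bar M)$ for a fixed $\vartheta<1$.

A traceless $Y$ has a spectral decomposition $\sum_ip_i\pi_i-\sum_lp_l'\pi_l'$ into such states, with $\sum_ip_i=\sum_lp_l'=p$. Then
\begin{align}
Y&=\sum_{il}\frac{p_ip_l'}{p}(\pi_i-\pi_l'),\nonumber\\
\|Y\|_b&=\sum_{il}\frac{p_ip_l'}{p}\,[2+b(M_i+M_l')],
\end{align}
and hence $\|\Phi Y\|_b\le\vartheta\|Y\|_b$. The contraction principle gives a unique fixed point $\rho_{\rm ss}$ among the states that commute with $\cN$ and have finite $\av{\cN}$. It is stationary, because the evolution over any time commutes with $\Phi$. Together with the decay of the charged parts, this proves Eq.~\eqref{mix}. States of bounded $\cN$ are dense and the evolution contracts the trace norm, so every state converges to $\rho_{\rm ss}$. This completes the proof.

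The full probability distribution of every observable thus becomes independent of the preparation. This includes the order parameter
\begin{equation}
\mathcal M_s=\frac1{(N_0S)^2}\sum_{ij}S_i^+S_j^- ,
\end{equation}
whose width at finite $N_0$ is a fluctuation within $\rho_{\rm ss}$ and carries no memory. By linearity, $\av{O(t)O(0)}_{\rm ss}\to\av{O}_{\rm ss}^2$ for every bounded $O$. The dynamics is therefore mixing, and time averages equal ensemble averages in the mean-square sense.

\subsection{Absence of phase order in a chain}

The time scale in Eq.~\eqref{phase} diverges with $N_0$. In an open or periodic chain, a rotation that varies in space removes this dependence.

\medskip\noindent\textbf{Result 3.} \emph{Let $A$ be a bounded operator of nonzero charge on an interval $X$. Let $B$ be any bounded operator supported at distance at least $\ell\ge1$ from $X$, with $\ell=\infty$ if $B=1$. For $t\ge t_0$ and $\eta=1/(32\tau)$,}
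\begin{equation}
|\av{AB}_t|\le\frac{C\,\|A\|\,\|B\|}{[1+\min(t-t_0,\ell)]^{\eta}} .
\label{power}
\end{equation}

Again we take the charge to be positive. Let $O=AB$, $T=\min(t-t_0,\ell)$, $r_0=\max(2,72/\kappa)$, $R=r_0+T$ and $\epsilon=1/(16\tau)$. With $d_j={\rm dist}(j,X)$ and $r_j(s)=r_0+s+d_j$ for $0\le s\le T$, choose
\begin{equation}
\chi_j(s)=\epsilon\max\Big\{0,\ln\frac R{r_j(s)}\Big\},\qquad\delta_j(s)=\frac{2\epsilon}{r_j(s)} .
\end{equation}
Since $r_j\ge2$, both $|\dot\chi_j|$ and $|\chi_j-\chi_l|$ are at most $\epsilon/(r_j-1)\le\delta_j$. Likewise $\beta_j=160\epsilon^2/(\kappa r_j)^2$ is below $1/4$, and both $|\dot\beta_j|$ and $|\beta_j-\beta_l|$ are at most $6\beta_j/r_j\le\kappa\beta_j/12$. Thus Eq.~\eqref{cond} holds.

At $s=0$ the angle equals $\epsilon\ln(R/r_0)$ on $X$ and vanishes on the support of $B$, so $\|Z(0)\|\le(r_0/R)^\epsilon\|O\|$. In one dimension the exponent in Eq.~\eqref{rot} grows only logarithmically:
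\begin{equation}
\tau\int_0^T\!ds\sum_j\delta_j^2\le4\tau\epsilon^2\Big[\frac{|X|}{r_0}+2\ln\frac R{r_0}\Big].
\end{equation}
As $\epsilon-8\tau\epsilon^2=\eta$, we find $\|Z(T)\|\le CR^{-\eta}\|O\|$.

At $s=T$ the angle vanishes everywhere, so $O_T=e^{\cB}Z(T)e^{\cB}$. Let $P$ project onto $\cB(T)\le1$. Equation~\eqref{density} gives $\av{1-P}_{t-T}\le\av{\cB(T)}_{t-T}\le C/R$. By the Cauchy-Schwarz inequality,
\begin{align}
|\av{O}_t|&=|\av{O_T}_{t-T}|\nonumber\\
&\le\|PO_TP\|+2\|O\|\av{1-P}_{t-T}^{1/2}\nonumber\\
&\le e^2\|Z(T)\|+C\|O\|R^{-1/2}.
\end{align}
Since $\eta<1/2$, this proves Eq.~\eqref{power}.

In particular, $\av{S_j^+}_t$ tends to zero uniformly in $N_0$, and $\av{S_i^+S_j^-}_{\rm ss}$ decays at least as the power $-\eta$ of the distance. The same holds for the photon phase operators $\sum_n|n+1\rangle\langle n|$. Summing over pairs of sites gives
\begin{equation}
\av{\mathcal M_s}_t\le C\,[1+\min(t-t_0,N_0)]^{-\eta}.
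\end{equation}
Because $\mathcal M_s\ge0$, its whole distribution collapses to zero. This establishes at finite $S$ the behavior suggested by the extrapolation in Ref.~\cite{MSS}. It also applies where mean-field theory predicts a stable superradiant phase.

\subsection{Emergence of stationarity in a chain}
\label{stat}

We turn to general observables, including the populations. The idea comes from the classical proofs \cite{Mountford,RV}: a one-dimensional light cone contains too few noisy sites to keep time accurately. Those proofs compare random paths of the process. We use a variance identity together with Eq.~\eqref{span}.

\medskip\noindent\textbf{Result 4.} \emph{In a chain, every local observable $O$ obeys, for $t\ge t_0$,}
\begin{equation}
\Big|\frac{d}{dt}\av{O}_t\Big|\le\frac{C}{\sqrt{\ln(2+t-t_0)}} .
\label{slow}
\end{equation}

Fix $t$, and set $T=t-t_0$ and $D=d\av{O}_t/dt$. For $0\le s\le T$ define
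\begin{equation}
\Gamma(s)=\sum_\mu\av{[L_\mu,O_s]^\dagger[L_\mu,O_s]}_{t-s} .
\end{equation}
This is a quantum analog of the decorrelator used in Ref.~\cite{MSS}, summed over sites. Equation~\eqref{gen} gives $\frac{d}{ds}\av{O_s^2}_{t-s}=-\Gamma(s)$, and hence
\begin{equation}
\int_0^T\Gamma(s)\,ds\le\|O\|^2 .
\label{budget}
\end{equation}
On the other hand, $D=\av{\cG O_s}_{t-s}$ for every $s$. Inserting Eq.~\eqref{span} into Eq.~\eqref{gen}, we obtain
\begin{equation}
D=2\,{\rm Re}\sum_\mu\av{R_\mu^\dagger[L_\mu,O_s]}_{t-s},
\label{D}
\end{equation}
where $R_\mu=-i\sum_\nu h_{\mu\nu}L_\nu-\frac12L_\mu$. By Eq.~\eqref{density}, $\av{R_\mu^\dagger R_\mu}_{t-s}\le C$.

Let $d_\mu$ be the distance from $X$ to the site of $L_\mu$. Appendix~\ref{appC} proves the light-cone bound
\begin{equation}
\sum_\mu e^{d_\mu}\|[L_\mu,O_s]\|\le Ce^{v_0s},\qquad v_0=e+8gS .
\label{cone}
\end{equation}
The terms of Eq.~\eqref{D} with $d_\mu>(v_0+1)s$ therefore add up to at most $Ce^{-s}$. There are at most $C(1+s)$ other terms, and the Cauchy-Schwarz inequality gives
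\begin{equation}
D^2\le C(1+s)\Gamma(s)+Ce^{-2s}.
\end{equation}
Dividing by $1+s$, integrating and using Eq.~\eqref{budget}, we find $D^2\ln(1+T)\le C$. Equations~\eqref{D} and \eqref{cone} at $s=0$ also give $|D|\le C$. Together these prove Eq.~\eqref{slow}.

Taking $O$ to project on a given value of $n_j$ or $S_j^z$ shows that the on-site distributions, and their site averages, become quasi-steady. The mean photon number does too. Let $\bar n$, $\overline{s_z}$ and $\overline{s_z^2}$ be the site averages of $\av{n_j}_t/S$, $\av{S_j^z}_t/S$ and $\av{(S_j^z)^2}_t/S^2$. By Eq.~\eqref{balance}, $U\equiv\frac d{dt}(\bar n+\overline{s_z})=\Pi-\kappa\bar n$, where
\begin{equation}
\Pi=f_c\Big(1+\frac1S-\overline{s_z^2}\Big)-\frac{\gamma_\uparrow+\gamma_\downarrow}S\,\overline{s_z} .
\end{equation}
Then $\dot U=-\kappa U+\frac d{dt}(\Pi+\kappa\overline{s_z})$. The last term obeys Eq.~\eqref{slow} and $|U(t_0)|\le C$, so $U$ and $d\bar n/dt$ obey the same bound. In particular $\kappa\bar n-\Pi\to0$ uniformly in $N_0$. This is the finite-$S$ form of the relation $\kappa\bar n=f_c(1-\overline{s_z^2})$ of Ref.~\cite{MSS}.

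Results 3 and 4 also constrain two-time correlations. For any operator $Y$ on the spins with $\|Y\|\le1$,
\begin{equation}
Y\rho_{\rm ss}=\frac18\sum_{c=\pm1,\pm i}c^*(2+cY)\rho_{\rm ss}(2+cY)^\dagger .
\end{equation}
Each operator $(2+cY)\rho_{\rm ss}(2+cY)^\dagger$ is positive, has trace between $1$ and $9$, and has photon density at most $9$ times that of $\rho_{\rm ss}$. Using these as initial states, we find at large $t$ that $|\av{S_i^+(t)S_j^-(0)}_{\rm ss}|\le Ct^{-\eta}$ and $|\partial_t\av{O(t)Y(0)}_{\rm ss}|\le C(\ln t)^{-1/2}$. No atomic observable can therefore show time-crystalline order in the sense of Ref.~\cite{WO}.

\section{Discussion}
\label{disc}

We have shown that the division of the variables into an ergodic and a non-ergodic class is not exact. In the mean-field limit even the atomic excitation can remember its initial value. At any finite atom number all observables of a finite array are ergodic. In a chain, the loss of phase order and the approach to stationarity proceed at rates bounded independently of the length.

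Our bounds are conservative. The exponent $\eta$ is small and scales as $S^{-3}$, whereas effective theories of driven condensates predict faster than algebraic decay \cite{He}. Some deterioration with $S$ is expected, since the attractors of Sec.~\ref{mf} keep their memory forever at $S=\infty$. The mechanism in our proofs is the quantum noise of the baths. We prove neither the classical chaos nor the collective scarring reported in Ref.~\cite{MSS}, and we need $\gamma_\downarrow>0$.

One question remains open. Since $\Gamma_0$ may vanish as $N_0\to\infty$, we have not shown that the populations of the infinite chain converge to a unique value. Slow drift between several symmetric stationary states is compatible with Results 3 and 4. Noise alone does not guarantee uniqueness in one dimension \cite{Gacs}, so a proof would have to use further properties of the model.

The argument of Sec.~\ref{stat} needs only Eq.~\eqref{span}, bounded local moments and a linear light cone. With the Lieb-Robinson bound for local Lindbladians \cite{Poulin,NVZ}, it applies to any qubit chain with bounded, finite-range two-body interactions and on-site depolarizing noise of any fixed positive strength.

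For experiments, Eq.~\eqref{phase} sets a minimum decay rate $1/(4\tau N_0)$ for the coherence of an array in any dimension. Result 1 suggests that a ring with many atoms per cavity, prepared with a suitable phase winding, can sustain a long-lived coherent current at couplings where the uniform state is unstable.

\appendix

\section{Treatment of unbounded operators}
\label{appA}

Let $P_M$ project onto the finite-dimensional space $\cN\le M$. The only part of the master equation that leads out of this space is the pump term $\mathcal J\rho=(\gamma_\uparrow/S)\sum_jS_j^+\rho S_j^-$, which is bounded. The remaining part generates completely positive maps that do not increase the trace. The evolution is given by the Dyson series in $\mathcal J$. For an initial state supported in $\cN\le M$, the $k$th term is supported in $\cN\le M+k$ and has trace norm at most $(\|\mathcal J\|t)^k/k!$. The series thus converges, and may be differentiated term by term, against any power of $\cN$.

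Consider the finite sums of operators of definite charge for which $\|P_MOP_M\|$ grows at most polynomially in $M$. They form an algebra that contains $H$, the $L_\mu$ and the local observables. By the above estimate this algebra is preserved by $e^{t\cG}$, and $\dot O_t=\cG O_t$ holds in it. If $\dot Y=\cG Y+V$ in this algebra, differentiating $\av{Y(s)}_{t-s}$ gives Duhamel's formula,
\begin{equation}
Y(t)=e^{t\cG}Y(0)+\int_0^te^{(t-s)\cG}V(s)\,ds .
\label{duhamel}
\end{equation}

This justifies our calculations for initial states of bounded $\cN$. The bounds do not depend on $M$. They extend to states with finite $\av{\cN}_0$ through the normalized truncations $P_M\rho P_M$. For Eq.~\eqref{slow} one uses that $\cG O$ is at most linear in the photon amplitudes, so its mean is trace-norm continuous on sets of bounded $\av{\cN}$.

\section{Bound on complex rotations}
\label{appB}

To prove Eq.~\eqref{rot}, replace $O$ by $P_MOP_M$ and $\cG$ by $P_M\cG(\cdot)P_M$. By Appendix~\ref{appA} the matrix elements of $O_t$ converge as $M\to\infty$, so a bound uniform in $M$ suffices.

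Write $G_\pm=\cB\pm\cX$ and $K_\pm=e^{G_\pm}Ke^{-G_\pm}-\dot G_\pm$. Between projectors $P_M$,
\begin{equation}
\dot Z=K_+^\dagger Z+ZK_-+\sum_\mu e^{2Q_\mu\beta_\mu}L_\mu^\dagger ZL_\mu ,
\label{Zdot}
\end{equation}
where $Q_\mu=\pm1$ is the charge of $L_\mu$ and $\beta_\mu$ is the value of $\beta$ at its site. Only the hopping term in $K$ fails to commute with $G_\pm$. With $\nabla\beta=\beta_j-\beta_l$ and $\nabla\chi=\chi_j-\chi_l$, we find
\begin{align}
\tfrac12(K_\pm+K_\pm^\dagger)={}&J\sum_{\langle jl\rangle}\sinh(\nabla\beta\pm\nabla\chi)I_{jl}\nonumber\\
&-\dot G_\pm-\tfrac12\sum_\mu L_\mu^\dagger L_\mu .
\label{ReK}
\end{align}

We next use the freedom to mix jump operators, as in the metrological bounds of Refs.~\cite{DD,Zhou}. On each bond let $b_\pm=(a_j\pm ia_l)/\sqrt2$. Then $\sum_\pm b_\pm^\dagger Zb_\pm=a_j^\dagger Za_j+a_l^\dagger Za_l$ and $I_{jl}=b_+^\dagger b_+-b_-^\dagger b_-$. The last term of Eq.~\eqref{Zdot} can thus be written as $\sum_bp_b\,b^\dagger Zb$, with the channels $b$ and weights $p_b$ below. The last column is used in Eq.~\eqref{growth}.
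\begin{equation*}
\begin{array}{c|c|c}
b&p_b&x_b\\\hline
b_\pm&\kappa/(4z_0)&\pm2J\cosh\nabla\beta\,\sinh\nabla\chi\\
a_j&\ge\kappa e^{-2\beta_j}-\kappa/4\ge\kappa/4&-2\dot\chi_j\\
S_j^-&e^{-2\beta_j}\gamma_\downarrow/S\ge\gamma_\downarrow/(2S)&-\dot\chi_j\\
S_j^+&e^{2\beta_j}\gamma_\uparrow/S\ge\gamma_\uparrow/S&+\dot\chi_j
\end{array}
\end{equation*}

Choose unit vectors with $Z\psi=\|Z\|\phi$ and $Z^\dagger\phi=\|Z\|\psi$. The norm $\|Z\|$ is Lipschitz in time. Wherever it is differentiable, its derivative is ${\rm Re}\langle\phi|\dot Z|\psi\rangle$. Define
\begin{equation*}
\av{Y}_\pm=\tfrac12\big(\langle\phi|Y|\phi\rangle\pm\langle\psi|Y|\psi\rangle\big),\qquad e_b=\|b\phi\|-\|b\psi\| .
\end{equation*}
Each channel obeys
\begin{equation*}
\frac{|\langle\phi|b^\dagger Zb|\psi\rangle|}{\|Z\|}\le\|b\phi\|\,\|b\psi\|=\av{b^\dagger b}_+-\tfrac12e_b^2 .
\end{equation*}
Combining this with Eqs.~\eqref{Zdot} and \eqref{ReK}, and using $2S^z=S^+S^--S^-S^+$, we obtain
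\begin{align}
\frac{d}{dt}\ln\|Z\|\le{}&\sum_\mu(e^{2Q_\mu\beta_\mu}-1)\av{L_\mu^\dagger L_\mu}_+-2\av{\dot\cB}_+\nonumber\\
&+2J\sum_{\langle jl\rangle}\sinh\nabla\beta\,\cosh\nabla\chi\,\av{I_{jl}}_+\nonumber\\
&+\sum_b\Big[x_b\av{b^\dagger b}_--\tfrac12p_be_b^2\Big].
\label{growth}
\end{align}
All terms of first order in $\chi$ are in the last line. Since $|\av{b^\dagger b}_-|\le|e_b|\av{b^\dagger b}_+^{1/2}$, completing the square gives
\begin{equation}
x_b\av{b^\dagger b}_--\tfrac12p_be_b^2\le\frac{x_b^2}{2p_b}\av{b^\dagger b}_+ ,
\end{equation}
which is of second order.

It remains to collect terms using Eq.~\eqref{cond}. We use $\pm I_{jl}\le n_j+n_l$ and $|\sinh x|\cosh y\le2|x|$ for $|x|,|y|\le1$. For $0\le\beta\le1/4$ we also have $1-e^{-2\beta}\ge3\beta/2$ and $e^{2\beta}-1\le3\beta$. The coefficient of $\av{n_j}_+$ in Eq.~\eqref{growth} is then at most
\begin{equation}
-\frac32\kappa\beta_j+\frac16\kappa\beta_j+\frac13\kappa\beta_j+\frac{8\delta_j^2}\kappa+\frac{32\delta_j^2}\kappa=0 .
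\end{equation}
The five terms come, in order, from photon loss, $\dot\cB$, the second line of Eq.~\eqref{growth}, the channel $a_j$ and the bond channels. The spin terms at site $j$ come from the pump, $\dot\cB$ and the channels $S_j^\pm$, since the decay term is negative. With $\|S^\pm\|\le2S$ they add up to at most
\begin{equation}
12\gamma_\uparrow S\beta_j+\frac13\kappa S\beta_j+\frac{6S^3\delta_j^2}{\min(\gamma_\uparrow,\gamma_\downarrow)}\le\tau\delta_j^2 .
\end{equation}
Integrating over time gives Eq.~\eqref{rot}.

\section{Light cone of the dissipative array}
\label{appC}

The atom-photon coupling is unbounded, so the Lieb-Robinson bounds of Refs.~\cite{Poulin,NVZ} do not apply directly. Bounds are known for closed spin-boson lattices \cite{Junemann} and for bosons with multiphoton loss \cite{Lemm}. As in Ref.~\cite{Junemann}, we use the linearity of the photon equations.

Let $O$ be a local observable, $A_j=[a_j,O_t]$ and $x_j=\|A_j\|$. Equation~\eqref{gen} gives
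\begin{equation}
\dot A_j=\cG A_j+\Big(i\omega-\frac\kappa2\Big)A_j-iJ\sum_{l\sim j}A_l+ig[S_j^-,O_t].
\label{Adot}
\end{equation}
The initial values and the last term are bounded, and the hopping matrix commutes with $\cG$. Hence all $x_j$ stay finite.

To treat the spin at site $j$, add to the same cavity an identical spin $S'$ with its own pump and decay. Let $\cG'$ be the enlarged generator and $\Sigma$ the swap of the two spins. Conjugation by $\Sigma$ commutes with $\cG'$. Since $O_t$ acts trivially on $S'$, we have $\dot O_t=\cG'O_t-V$, where
\begin{equation}
V=ig\big(S'^+[a_j,O_t]+S'^-[a_j^\dagger,O_t]\big)
\end{equation}
and $\|V\|\le4gSx_j$. The difference $Y_j=O_t-\Sigma O_t\Sigma$ therefore obeys $\dot Y_j=\cG'Y_j-V+\Sigma V\Sigma$. Let $y_j=\|Y_j\|$. Because $\Sigma O_t\Sigma$ acts trivially on the original spin, $\|[S_j^\pm,O_t]\|\le4Sy_j$.

Both $e^{t\cG}$ and $e^{t\cG'}$ are contractions. Equations~\eqref{duhamel} and \eqref{Adot} then give
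\begin{align}
x_j(t)&\le x_j(0)+\int_0^t\Big(J\sum_{l\sim j}x_l+4gSy_j\Big)ds,\nonumber\\
y_j(t)&\le y_j(0)+8gS\int_0^tx_j\,ds .
\end{align}
Initially $x_j=y_j=0$ outside $X$. Gr\"onwall's inequality for $\sum_je^{d_j}(x_j+y_j)$ bounds this sum by $Ce^{v_0t}$, with $v_0=e+8gS$. This proves Eq.~\eqref{cone}.

\end{document}
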